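\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\BC{{\mathbf C}}
\newcommand\BP{{\mathbf P}}
\newcommand\BQ{{\mathbf Q}}
\newcommand\BZ{{\mathbf Z}}
\newcommand\CA{{\mathcal A}}
\newcommand\CE{{\mathcal E}}
\newcommand\CM{{\mathcal M}}
\newcommand\CO{{\mathcal O}}
\newcommand\CT{{\mathcal T}}
\newcommand\GJ{G_{\mathrm{Jac}}}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Tr{Tr}

\begin{document}

\title[Jacobians with a prescribed factor]
      {Complementary factors of Jacobians\\ with a prescribed factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian variety, Jacobian, isogeny, moduli of curves}
\subjclass[2020]{Primary 14H40; Secondary 11G20, 14H10, 14K02}

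\begin{abstract}
Given a complex abelian variety $A$, consider a maximal family of curves of
genus $g$ whose Jacobians have $A$ as an isogeny factor. Qiu asked whether the
complementary factor of a very general member must be simple, and proved that
it is when $\dim A=1$ and $g\le14$. We answer the question for every $A$: the
answer is yes in all genera if $\dim A=1$, and no in all large genera if
$\dim A\ge2$. We answer a second question of Qiu in the negative by showing that
every complex abelian variety of dimension at most $6$ has a power that is, up
to isogeny, a difference of products of Jacobians.

We also show that Poonen's question about Jacobians that contain one abelian
variety and avoid another, which Qiu answered over infinite fields, has a
positive answer over every finite field that is large in terms of the dimension
of the first variety and the number of simple factors of the second.
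\end{abstract}

\maketitle

\section{Introduction}
\label{PARTintro}

\noindent
Every abelian variety $A$ is an isogeny factor of a Jacobian, and one would like
to know how much control one has over the rest of that Jacobian. Qiu~\cite{Qiu}
recently proved that if the base field is infinite and $\dim A\ge2$, then the
rest can be made absolutely simple and of arbitrarily large dimension. He went
on to ask whether simplicity is the typical behavior in every maximal family,
and whether the unwanted factors can ever be cancelled against other Jacobians;
and he left open the case of finite fields. In this paper we answer the first
question for every complex abelian variety, we show that cancellation does occur
in the first three dimensions covered by the second question, and we obtain a
uniform result over large finite fields.

We need a few definitions. We call $A$ a \emph{factor} of an abelian variety $X$
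if $X$ is isogenous to $A\times P$ for some $P$, and we call $P$ the
\emph{complement} of $A$ in~$X$; it is unique up to isogeny. Let $\CM_g$ be the
moduli space of complex curves of genus $g\ge2$. An irreducible closed
subvariety $V$ of $\CM_g$ is \emph{$A$-special} if $A$ is a factor of the
Jacobian $J_C$ for every $[C]\in V$, or equivalently for the geometric generic
point of~$V$. It is \emph{maximal} if no larger $A$-special subvariety contains
it. Question~1 of~\cite{Qiu} asks whether the complement of $A$ is simple at a
very general point of a maximal~$V$.

\begin{theorem}
\label{TTmain}
Let $A$ be a complex abelian variety.
\begin{enumerate}
\item Suppose $\dim A=1$. Then for every $g\ge2$ and every maximal $A$-special
subvariety $V$ of $\CM_g$, the complement of $A$ in $J_C$ is simple for very
general $[C]\in V$.
\item Suppose $\dim A\ge2$. Then there is an integer $h$ such that for every
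$g\ge4h-2$ there is a maximal $A$-special subvariety $V$ of $\CM_g$, of
dimension at least $2g-4h+2$, at no point of which is the complement of $A$
simple.
\end{enumerate}
\end{theorem}

Let $\GJ$ be the Grothendieck group of complex abelian varieties up to isogeny,
modulo the subgroup generated by the Jacobians. De Gaay Fortman and
Schreieder~\cite{dGFS} proved that no power of a very general principally
polarized abelian variety of dimension at least $4$ is isogenous to a product of
Jacobians. Question~2 of~\cite{Qiu} asks whether, more strongly, the class of
such a variety in $\GJ$ has infinite order. It does not in dimensions $4$, $5$,
and~$6$.

\begin{theorem}
\label{TTdifference}
The class in $\GJ$ of a complex abelian variety $A$ is zero if $\dim A\le5$, and
has finite order if $\dim A=6$.
\end{theorem}

Finally, suppose $A$ and $B$ are abelian varieties over a field $k$ with no
simple factor in common. Poonen asked whether some Jacobian over $k$ has $A$ as
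a factor and has no simple factor in common with~$B$. Corollary~1
of~\cite{Qiu} says that the answer is yes when $k$ is infinite. When $k$ is
finite, the argument given there produces a curve only after an unspecified
extension of~$k$.

\begin{theorem}
\label{TTfinite}
For every $a\ge1$ there is a constant $c$ with the following property. Let $A$
and $B$ be abelian varieties with no common simple factor over a field $k$ of
$q$ elements. Suppose that $\dim A=a$, that $B$ has at most $s\ge1$ simple
factors up to isogeny, and that $q\ge(2s)^c$. Then there is a curve $C$ over $k$
such that $A$ is a factor of $J_C$ and $\Hom(B,J_C)=0$.
\end{theorem}

In particular, once the dimensions of $A$ and $B$ are given, Poonen's question
has a positive answer over all but finitely many fields. We do not settle it
for the remaining small fields, and we do not know whether
Theorem~\ref{TTdifference} extends to any dimension greater than~$6$.

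We prove Theorem~\ref{TTmain} in Part~\ref{PARTspecial}.
Section~\ref{SSperiods} translates the problem into one about periods,
Section~\ref{SSelliptic} treats elliptic curves, Section~\ref{SSdouble} studies
double covers with many branch points, and Section~\ref{SSproof} assembles the
proof. Parts~\ref{PARTdifference} and~\ref{PARTfinite} contain the proofs of
Theorems~\ref{TTdifference} and~\ref{TTfinite}; the three parts are independent
of one another.

Qiu proved the first statement of Theorem~\ref{TTmain} for $g\le14$ by counting
dimensions, and he notes that for double covers it follows from work of Biswas
and Paranjape~\cite{BP}. Our proof is an infinitesimal argument of the kind that
Ciliberto, van der Geer, and Teixidor i Bigas~\cite{CGT} used to bound the
number of moduli of Jacobians with extra endomorphisms.
Theorem~\ref{TTdifference} is a short deduction from the known parametrizations
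of abelian varieties of small dimension~\cite{ADFIO,Beauville} and from
relations of the type studied by Kani and Rosen~\cite{KR}. Like Qiu's theorem,
Theorem~\ref{TTfinite} rests on the monodromy of Lefschetz pencils. Its
uniformity comes from Zarhin's trick and from an effective form of Deligne's
equidistribution theorem, as in~\cite{KS}.

\medskip\noindent
\textbf{Conventions and notation.}
Curves are smooth, projective, and geometrically connected unless we say
otherwise, and $K_C$ is the canonical bundle of~$C$. Homomorphisms and isogenies
are defined over the base field. A property holds at a \emph{very general} point
of a complex variety if it holds outside a countable union of proper closed
subvarieties. We use freely the equivalence $X\mapsto H^1(X,\BQ)$ between
complex abelian varieties up to isogeny and polarizable rational Hodge
structures of type $\{(1,0),(0,1)\}$.

\section{Maximal families with a prescribed factor}
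\label{PARTspecial}

\subsection{Special subvarieties and periods}
\label{SSperiods}
In this section we record some general facts about special subvarieties.

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, let $\CT$ be its
Teichm\"uller space, and let $\mu\colon\CT\to\CM_g$ be the quotient by the
mapping class group~$\Gamma$. A point $t\in\CT$ gives a marked curve $C_t$, and
hence a Hodge structure on the fixed vector space $H=H^1(\Sigma,\BQ)$, polarized
by the cup product $\langle\ ,\ \rangle$. We write $F_t\subset H_\BC$ for its
$(1,0)$ part, which we identify with $H^0(K_{C_t})$.

The cotangent space of $\CT$ at $t$ is $H^0(K_{C_t}^2)$. We will use the
standard formula for the derivative of the period map
(see~\cite[Chapter~XI]{ACG}) in the following form: if $u\in F_{t_0}$ is a
fixed class and $v(t)\in F_t$ varies holomorphically, then up to a universal
nonzero constant
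\begin{equation}
\label{EQderivative}
d\langle u,v(t)\rangle\big|_{t_0}=u\cdot v(t_0)\in H^0(K_{C_{t_0}}^2).
\end{equation}
For a subspace $U$ of $H_\BC$ we put
\[
\CT(U)=\{t\in\CT : U\subseteq F_t\}.
\]
Since $F_t$ is its own orthogonal complement, $\CT(U)$ is the closed analytic
set defined locally by the functions $\langle u,v(t)\rangle$ with $u\in U$.
By~\eqref{EQderivative}, the differentials of these functions at a point $t$ of
$\CT(U)$ span $U\cdot H^0(K_{C_t})$.

Let $V$ be an irreducible closed subvariety of $\CM_g$. A \emph{sheet} over $V$
is an irreducible component $Z$ of $\mu^{-1}(V)$ with $\dim Z=\dim V$. The union
of the $\Gamma$-translates of a sheet is a closed analytic set, and $\mu$ is
locally a quotient by a finite group, so $\mu(Z)$ is a closed analytic subset of
$V$ of full dimension. Therefore $\mu(Z)=V$, and every point of $\mu^{-1}(V)$
lies on a sheet.

\begin{lemma}
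\label{LLbaire}
Let $Z$ be a sheet over $V$, and suppose $A$ is a factor of $J_{C_t}$ for all
$t$ in a nonempty open subset $Z_0$ of~$Z$.
\begin{enumerate}
\item There is an injective linear map $\iota\colon H^1(A,\BQ)\to H$ such that
$Z\subseteq\CT(\iota H^{1,0}(A))$. In particular, $V$ is $A$-special.
\item If the complement of $A$ is nonzero and not simple for all $t\in Z_0$,
then there is an orthogonal decomposition
$H=\iota H^1(A,\BQ)\oplus W_1\oplus W_2$, with $W_1$ and $W_2$ nonzero, that is
a decomposition of Hodge structures for all $t\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many injective maps $\iota$, and the closed analytic sets
$\CT(\iota H^{1,0}(A))$ cover~$Z_0$. By Baire's theorem one of them contains a
nonempty open subset of $Z$, and hence all of~$Z$. This proves the first
statement.

A subspace $W$ of $H$ is a Hodge substructure at $t$ if and only if
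$2\dim(W_\BC\cap F_t)\ge\dim W$, which is a closed analytic condition on~$t$. We
apply the same argument to the nonzero proper subspaces of the orthogonal
complement of $\iota H^1(A,\BQ)$ to obtain $W_1$, and we let $W_2$ be the
orthogonal complement of $\iota H^1(A,\BQ)\oplus W_1$.
\end{proof}

\subsection{Covers of an elliptic curve}
\label{SSelliptic}
In this section $E$ is an elliptic curve, $V$ is a maximal $E$-special
subvariety of $\CM_g$ with $g\ge3$, and $Z$ is a sheet over~$V$. We choose
$\iota$ as in Lemma~\ref{LLbaire}, scaled so that it takes $H^1(E,\BZ)$ into
$H^1(\Sigma,\BZ)$, and we let $\omega\in H_\BC$ be the image of a nonzero
holomorphic differential on~$E$.

\begin{lemma}
\label{LLconormal}
The sheet $Z$ is a submanifold of $\CT$, and its conormal space at $t$ is
$\omega\cdot H^0(K_{C_t})$.
\end{lemma}

\begin{proof}
The set $\CT(\BC\omega)$ is defined locally by $g$ equations. Their
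differentials are independent because multiplication by $\omega$ is injective,
so $\CT(\BC\omega)$ is a submanifold with the stated conormal spaces. Let $Z'$
be its connected component that contains~$Z$. We must show that $Z'=Z$.

For $t\in Z'$ the form $\omega$ is holomorphic on $C_t$ and its periods lie in
the period lattice of~$E$. Integration gives a map $C_t\to E$ that induces
$\iota$ on cohomology, so the degree $d$ of this map does not depend on~$t$.
The curves that have a map of degree $d$ to $E$ form a constructible subset of
$\CM_g$. Since $Z'$ is irreducible, $\mu(Z')$ lies in an irreducible component
$V'$ of the closure of this subset. By Lemma~\ref{LLbaire} the variety $V'$ is
$E$-special. It contains $V$, so it is equal to~$V$. Thus
$Z\subseteq Z'\subseteq\mu^{-1}(V)$, and as $Z$ is an irreducible component of
$\mu^{-1}(V)$ we have $Z=Z'$.
\end{proof}

\begin{lemma}
\label{LLnonhyper}
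There is a point $t\in Z$ such that $C_t$ is not hyperelliptic.
\end{lemma}

\begin{proof}
Suppose not. Since $\Gamma$ is countable, Baire's theorem gives a single
hyperelliptic involution $\tau\in\Gamma$ that fixes $Z$ pointwise. Let $t\in Z$.
Then $\tau$ acts trivially on the cotangent space of $Z$ at~$t$. It acts as $-1$
on $H^0(K_{C_t})$, so it also acts trivially on the conormal space
$\omega\cdot H^0(K_{C_t})$. Having finite order, it acts trivially on
$H^0(K_{C_t}^2)$. But the invariant quadratic differentials on a hyperelliptic
curve form a space of dimension $2g-1$, and $2g-1<3g-3$.
\end{proof}

\begin{lemma}
\label{LLclifford}
Let $C$ be a curve of genus $g$, let $\omega$ be a nonzero holomorphic
differential on $C$, and suppose $H^0(K_C)=\BC\omega\oplus U_1\oplus U_2$ with
$U_1$ and $U_2$ nonzero. If $U_1\cdot U_2\subseteq\omega\cdot H^0(K_C)$, then
$C$ is hyperelliptic.
\end{lemma}

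\begin{proof}
Let $b_i=\dim U_i$ and let $R_i$ be the divisor of common zeros of
$\BC\omega\oplus U_i$. Given a point of $C$, let $e$ be the order of vanishing
of $\omega$ there, and let $e_i$ be the least order of vanishing of an element
of~$U_i$. The hypothesis gives $e_1+e_2\ge e$, so
$\min(e,e_1)+\min(e,e_2)\ge e$. Summing over all points, we find that
$\deg R_1+\deg R_2\ge2g-2$.

The divisor class $K_C-R_i$ is effective and special, so Clifford's theorem
gives
\[
b_i\le h^0(K_C-R_i)-1\le\tfrac12(2g-2-\deg R_i).
\]
When we add these inequalities for $i=1$ and $2$, the left side is $g-1$ and the
right side is at most $g-1$. Therefore equality holds throughout. In particular
$K_C-R_1$ attains Clifford's bound, and its degree $2b_1$ lies strictly between
$0$ and $2g-2$. This happens only on a hyperelliptic curve.
\end{proof}

\subsection{Double covers with many branch points}
\label{SSdouble}
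Let $D$ be a curve of genus $h\ge2$, let $m\ge2h-1$, and let $\pi\colon C\to D$
be a double cover branched at $2m$ points, so that $C$ has genus $g=2h-1+m$. Let
$\sigma$ be the covering involution, and write
$\pi_*\CO_C=\CO_D\oplus\eta^{-1}$, where $\deg\eta=m$. We have
$K_C=\pi^*(K_D\otimes\eta)$, and the $(-1)$-eigenspaces of $\sigma$ are
\[
H^0(K_C)^-=H^0(K_D\otimes\eta)
\quad\text{and}\quad
H^0(K_C^2)^-=H^0(K_D^2\otimes\eta).
\]
We choose $t_0\in\CT$ with $C_{t_0}=C$ and view $\sigma$ as an element of
$\Gamma$ that fixes~$t_0$. Our first lemma shows that a deformation of $C$ that
keeps enough differentials from $D$ must keep the involution as well.

\begin{lemma}
\label{LLrigid}
Let $U$ be the pullback to $C$ of a subspace of $H^0(K_D)$ with no common zeros.
Then $\sigma$ fixes pointwise every irreducible closed analytic subset of
$\CT(U)$ that contains~$t_0$.
\end{lemma}

\begin{proof}
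Two general elements of the subspace have no common zero on $D$, so they give an
exact sequence
\[
0\to\eta\to(K_D\otimes\eta)^{\oplus2}\to K_D^2\otimes\eta\to0.
\]
We have $H^1(\eta)=0$ because $m>2h-2$. It follows that
$U\cdot H^0(K_C)^-=H^0(K_C^2)^-$.

Choose local coordinates $(x,y)$ on $\CT$ at $t_0$ in which
$\sigma(x,y)=(x,-y)$, so that the $dy_j$ span $H^0(K_C^2)^-$.
By~\eqref{EQderivative} and the preceding paragraph, for each $j$ there is a
function $f_j$ that vanishes on $\CT(U)$ near $t_0$ and has differential $dy_j$
at~$t_0$. Now $\sigma$ acts trivially on $U$, so it preserves $\CT(U)$, and we
may replace $f_j$ with $(f_j-\sigma^*f_j)/2$. Then the $f_j$ vanish on the
submanifold $\{y=0\}$, and by the implicit function theorem they define it
near~$t_0$. Thus a neighborhood of $t_0$ in $\CT(U)$ is fixed by~$\sigma$. The
lemma follows because the fixed locus of $\sigma$ is a closed analytic set.
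\end{proof}

\begin{lemma}
\label{LLprym}
Let $A$ be a complex abelian variety. The cover $\pi$ can be chosen so that the
complement of $J_D$ in $J_C$ has no simple factor in common with~$A$.
\end{lemma}

\begin{proof}
Let the $2m$ branch points vary in small disjoint discs in~$D$. We obtain a
family of double covers over a polydisc $\Delta$, and a holomorphic map
$\Delta\to\CT$. The complement of $J_D$ corresponds to the $(-1)$-eigenspace
$H^-$ of $\sigma$ on~$H$. If the lemma were false, Baire's theorem would give a
nonzero linear map $H^1(A,\BQ)\to H^-$ that is a morphism of Hodge structures
at every point of~$\Delta$. There would then be a nonzero class $u\in H^-_\BC$
that is of type $(1,0)$ at every point of $\Delta$, and
by~\eqref{EQderivative} the quadratic differential $u^2$ on $C$ would annihilate
the image of the tangent space of~$\Delta$.

Near a ramification point $P$ the cover has the form $z=w^2$. The
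Kodaira--Spencer class of the motion of the corresponding branch point is
represented, up to sign, by the vector field
$\partial/\partial z=(2w)^{-1}\partial/\partial w$ on a punctured neighborhood
of~$P$. It pairs with a quadratic differential $\varphi(w)\,dw^2$ to give a
nonzero multiple of~$\varphi(0)$. So $u$ vanishes at every ramification point;
that is, as a section of $K_D\otimes\eta$ it vanishes at all $2m$ branch points.
This is impossible, because $\deg(K_D\otimes\eta)=2h-2+m<2m$.
\end{proof}

\subsection{Proof of Theorem~\ref{TTmain}}
\label{SSproof}
First suppose that $A=E$ is an elliptic curve. If $g=2$ the complement has
dimension $1$, so assume $g\ge3$. The points of $V$ at which $J_C$ is isogenous
to $E\times B_1\times B_2$, with $B_1$ and $B_2$ nonzero, form a countable union
of constructible sets; we obtain one set for each choice of the dimensions of
the $B_i$, of the degrees of polarizations on them, and of the degree of the
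isogeny. If the theorem fails for $V$, then one of these sets contains a
nonempty open subset of~$V$. Lemma~\ref{LLbaire} then gives an orthogonal
decomposition $H=\iota H^1(E,\BQ)\oplus W_1\oplus W_2$ of Hodge structures over
a whole sheet~$Z$.

Let $t\in Z$ and put $U_i=(W_i)_\BC\cap F_t$, so that
$F_t=\BC\omega\oplus U_1\oplus U_2$. Take $u_1\in U_1$ and $u_2\in U_2$. Along
$Z$ we can extend $u_2$ to a holomorphically varying class of type $(1,0)$ that
stays in $(W_2)_\BC$, and the pairing of this class with $u_1$ is identically
zero. By~\eqref{EQderivative} the product $u_1u_2$ is conormal to $Z$, so by
Lemma~\ref{LLconormal} it lies in $\omega\cdot H^0(K_{C_t})$.
Lemma~\ref{LLclifford} now shows that $C_t$ is hyperelliptic for every $t\in Z$,
contrary to Lemma~\ref{LLnonhyper}. This proves the first statement.

Now suppose $\dim A\ge2$. By Theorem~1 of~\cite{Qiu}, there is a curve
$D\subset A$ such that $A$ is a factor of $J_D$ and the complement is simple of
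dimension greater than $\dim A$. Let $h$ be the genus of~$D$. Given $g\ge4h-2$,
let $m=g-2h+1$ and choose a double cover $C\to D$ as in Lemma~\ref{LLprym}. Then
the complement of $A$ in $J_C$ has no simple factor in common with~$A$.
Consequently $H^1(C,\BQ)$ has a unique Hodge substructure $W$ isomorphic to
$H^1(A,\BQ)$; it lies in $H^1(D,\BQ)$, and it contains the image of every
morphism of Hodge structures $H^1(A,\BQ)\to H^1(C,\BQ)$. Let $U$ be the $(1,0)$
part of~$W$. It contains the forms pulled back from $A$, and these have no
common zero on $D$ because $D$ is embedded in~$A$. So Lemma~\ref{LLrigid}
applies to~$U$.

The curve $C$ belongs to an irreducible algebraic family of double covers of $D$
whose branch points move freely. A curve has only finitely many nonconstant maps
to $D$, so the closure of the image of this family in $\CM_g$ has
dimension~$2m$. It is $A$-special by Lemma~\ref{LLbaire}. Let $V$ be a maximal
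$A$-special subvariety that contains it; then $\dim V\ge2m=2g-4h+2$.

Let $Z$ be a sheet over $V$ through $t_0$, and let $\iota$ be as in
Lemma~\ref{LLbaire}. At $t_0$ the map $\iota$ is an injective morphism of Hodge
structures, so its image is $W$, and $Z\subseteq\CT(U)$. By Lemma~\ref{LLrigid}
the involution $\sigma$ fixes every $t\in Z$, so its eigenspaces $H^+$ and $H^-$
are Hodge substructures at every such~$t$. The complement of $A$ in $J_{C_t}$
therefore corresponds to the Hodge structure $(H^+/W)\oplus H^-$. The two
summands have dimensions $2(h-\dim A)$ and $2(g-h)$, which are both positive.
Since $\mu(Z)=V$, the complement is not simple at any point of~$V$.
\qed

\section{Differences of Jacobians}
\label{PARTdifference}

\noindent
In this part we write $[A]$ for the class of $A$ in $\GJ$, and $\CA_g$ for the
moduli space of principally polarized complex abelian varieties of
dimension~$g$. For a positive integer $N$, the equality $N[A]=0$ means that
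there is an isogeny
\begin{equation}
\label{EQrelation}
A^N\times\prod_j J_{D_j}\ \longrightarrow\ \prod_i J_{C_i}
\end{equation}
for some finite collections of curves $C_i$ and~$D_j$.

\subsection{Galois covers and specialization}
We begin with a source of such isogenies, and with the fact that they survive
in the limit.

\begin{lemma}
\label{LLartin}
Let $G$ be a finite group and let $\rho$ be a representation of $G$ over~$\BQ$.
There is an integer $N>0$ such that $N[A]=0$ whenever $G$ acts on a curve $X$
and $H^1(A,\BQ)\cong\Hom_G(\rho,H^1(X,\BQ))$ as Hodge structures.
\end{lemma}

\begin{proof}
By Artin's induction theorem for rational characters~\cite[\S13.1]{Serre} we
have $N\rho=\sum_S n_S\Ind_S^G\BQ$ in the representation ring of $G$, where
$N>0$ and the $n_S$ are integers and $S$ runs over the subgroups of~$G$. Move
the negative terms to the left to obtain an isomorphism of representations, and
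apply $\Hom_G(-,H^1(X,\BQ))$. This takes $\Ind_S^G\BQ$ to $H^1(X/S,\BQ)$, so we
obtain an isogeny~\eqref{EQrelation} in which all of the curves are quotients
of~$X$.
\end{proof}

\begin{lemma}
\label{LLspecialize}
Suppose $N[A]=0$ for all $A$ in a dense Zariski-open subset $\Omega$ of $\CA_g$.
Then $N[A]=0$ for every complex abelian variety $A$ of dimension~$g$.
\end{lemma}

\begin{proof}
After an isogeny we may assume that $A$ is principally polarized. Choose a
principally polarized abelian scheme over $\BC[[x]]$ whose special fiber is $A$
and whose generic fiber $A'$ lies in~$\Omega$. Let $k_0\subset\BC$ be a
countable field over which $\Omega$ is defined. An algebraic closure of
$\BC((x))$ is isomorphic to $\BC$ over $k_0$, so the hypothesis gives an
isogeny~\eqref{EQrelation} for $A'$ over a finite extension of $\BC((x))$. We
enlarge this extension so that all of the curves have semistable reduction.

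An isogeny of semistable abelian varieties induces an isogeny between the
abelian parts of their reductions. The abelian part of the reduction of a
Jacobian is the product of the Jacobians of the normalized components of the
special fiber of the curve~\cite[Chapter~9]{BLR}. Thus we obtain an
isogeny~\eqref{EQrelation} for~$A$.
\end{proof}

\subsection{Proof of Theorem~\ref{TTdifference}}
Elliptic curves are Jacobians. For $2\le g\le5$, a general member of $\CA_g$ is
the Prym variety of an \'etale double cover $\widetilde C\to C$; this goes back
to Wirtinger (see~\cite{Beauville}). For such an $A$ the product $A\times J_C$
is isogenous to $J_{\widetilde C}$, so $[A]=0$. Now apply
Lemma~\ref{LLspecialize} with $N=1$.

Let $G$ be the Weyl group of type $E_6$, acting on the $27$ lines of a cubic
surface. Alexeev, Donagi, Farkas, Izadi, and Ortega~\cite{ADFIO} prove that a
general member $A$ of $\CA_6$ arises as follows. There is a cover $C\to\BP^1$ of
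degree $27$ with monodromy group $G$, branched at $24$ points with reflections
as local monodromies; the incidence of lines defines an endomorphism $\delta$ of
$J_C$ with $(\delta-1)(\delta+5)=0$; and $A$ is the image of $\delta-1$. Let $X$
be the Galois closure of the cover, so that
$H^1(C,\BQ)=\Hom_G(\BQ^{27},H^1(X,\BQ))$, and let $\rho\subset\BQ^{27}$ be the
$(-5)$-eigenspace of the incidence matrix. Then $H^1(A,\BQ)$ is isomorphic to
the $(-5)$-eigenspace of $\delta$, which is $\Hom_G(\rho,H^1(X,\BQ))$.
Lemmas~\ref{LLartin} and~\ref{LLspecialize} complete the proof.
\qed

\section{Poonen's question over large finite fields}
\label{PARTfinite}

\noindent
Throughout this part $A$ is an abelian variety of dimension $a$ over a field $k$
of $q$ elements, and $c_1,c_2,\ldots$ are positive constants that depend only
on~$a$. In particular, they do not depend on the characteristic.

\subsection{A pencil of bounded complexity}
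The variety $A$ need not have a polarization of small degree, so we work instead
with $X=(A\times\widehat A)^4$. This variety is isogenous to $A^8$ and has
dimension $n=8a$, and by Zarhin's trick~\cite{Zarhin} it has a principal
polarization. Because $k$ is finite, Lang's theorem shows that the polarization
comes from a line bundle $L$ on~$X$. We embed $X$ in $\BP^{3^n-1}$ by means
of~$L^3$; the Hilbert polynomial of the image depends only on~$n$.

Call an $n$-tuple of quadratic forms $(Q_1,\ldots,Q_n)$ \emph{good} if the first
$n-2$ forms cut out a smooth surface $S$ on $X$ and the last two define a
Lefschetz pencil on~$S$. By the latter we mean that the base locus is finite and
reduced, and that all members are smooth except for finitely many that have a
single ordinary double point.

\begin{lemma}
\label{LLpencil}
If $q>c_1$, there is a good tuple defined over $k$ whose pencil has at most
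$c_2$ singular geometric fibers.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the scheme of finite type over $\BZ$ that parametrizes the
smooth geometrically connected subvarieties of $\BP^{3^n-1}$ with the Hilbert
polynomial of $X$, and let $\mathbf A$ be the affine space of $n$-tuples of
quadratic forms. The good tuples form a constructible subset of
$\mathcal H\times\mathbf A$. This subset is dense in every geometric fiber over
$\mathcal H$, by Bertini's theorem and because a general pencil of quadric
sections is a Lefschetz pencil~\cite[(5.7)]{WeilI}. By noetherian induction on
$\mathcal H$, there is a $c_1$ such that in every geometric fiber the tuples
that are not good lie on a hypersurface of degree at most~$c_1$. A nonzero
polynomial of degree less than $q$ cannot vanish on all of $\mathbf A(k)$, so a
good tuple exists over $k$ when $q>c_1$. Finally, the singular members of the
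good pencils form a constructible family of finite sets, so their number is
bounded.
\end{proof}

From now on we assume $q>c_1$ and fix such a pencil. Let $Y\subseteq\BP^1$ be
the open set over which its members $C_t$ are smooth. They are geometrically
connected, and by adjunction their genus is $\gamma=1+(n-1)6^nn!/2$. By the
Lefschetz hyperplane theorem, $X$ is a factor of $J_{C_t}$ for every
$t\in Y(k)$. Let $P_t$ be the complement, and let $r=2(\gamma-n)>0$ be twice its
dimension.

\subsection{Counting fibers with a given eigenvalue}
We show next that no Weil number occurs in more than a small proportion of
the~$P_t$.

\begin{proposition}
\label{PPcount}
For every complex number $\alpha$, the number of $t\in Y(k)$ such that $\alpha$
is a Frobenius eigenvalue of $P_t$ is at most $c_3\,q^{1-1/(2r)}$.
\end{proposition}

\begin{proof}
Let $\ell$ be a prime not dividing $q$, fix an isomorphism
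$\overline\BQ_\ell\cong\BC$, and let $\CE$ be the $\ell$-adic sheaf of vanishing
cohomology on~$Y$. We use the following results of Deligne, which hold in every
characteristic because the fibers have odd dimension
(\cite[\S5]{WeilI}, \cite[(4.3.9) and (4.4.1)]{WeilII}). The sheaf $\CE$ is
lisse and tamely ramified; the first cohomology of $C_t$ is the orthogonal
direct sum of that of $X$ and of the stalk~$\CE_t$; and the geometric monodromy
of $\CE$ is Zariski dense in $\Sp_r$. In particular, the Frobenius eigenvalues
of $P_t$ are those of~$\CE_t$. We write them as $\sqrt q\,e^{i\theta_j(t)}$ for
$1\le j\le r$.

Dividing Frobenius by $\sqrt q$ gives conjugacy classes $\Theta_t$ in $\Sp_r$.
Every representation $R$ of $\Sp_r$ gives a tame lisse sheaf of weight $0$
on~$Y$. Its $H^2_c$ has dimension $\dim R^{\Sp_r}$, with Frobenius acting
as~$q$, and by the Euler characteristic formula its $H^1_c$ has dimension at
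most $c_2\dim R$. The trace formula and~\cite[(3.3.1)]{WeilII} give
\begin{equation}
\label{EQdeligne}
\Bigl|\sum_{t\in Y(k)}\Tr(\Theta_t\mid R)-q\dim R^{\Sp_r}\Bigr|
   \le c_2\sqrt q\,\dim R.
\end{equation}

For $m\ge1$ the function $\Theta\mapsto\Tr(\Theta^m)$ is the character of the
virtual representation
\[
\sum_{j=1}^{\min(m,r)}(-1)^{j-1}j\;\Lambda^j\otimes\Sym^{m-j},
\]
whose terms have total dimension at most $c_4m^{r-1}$. Let $a_m$ be the mean
value of this character on the compact form of $\Sp_r$, and let
$S_m=\sum_t\Tr(\Theta_t^m)$. Then~\eqref{EQdeligne} shows that
\[
|S_m|\le|a_m|\,q+c_2c_4\,m^{r-1}\sqrt q.
\]
The density in Weyl's integration formula is a trigonometric polynomial, so only
finitely many $a_m$ are nonzero, and $\sum_m|a_m|\le c_5$.

We may assume that $\alpha=\sqrt q\,e^{i\theta}$ with $\theta$ real. For every
integer $M\ge1$, the number we wish to bound is at most
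\begin{align*}
\sum_{t\in Y(k)}\sum_{j=1}^r\,
   \Bigl|\frac1M\sum_{m=0}^{M-1}e^{im(\theta_j(t)-\theta)}\Bigr|^2
&\le\frac1M\Bigl(r(q+1)+2\sum_{m=1}^{M-1}|S_m|\Bigr)\\
&\le c_6\Bigl(\frac qM+M^{r-1}\sqrt q\Bigr).
\end{align*}
Taking $M=\lceil q^{1/(2r)}\rceil$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{TTfinite}}
Choose one Frobenius eigenvalue of each simple factor of~$B$. If
$\Hom(B,P_t)\ne0$, then one of these numbers is a Frobenius eigenvalue of~$P_t$.
By Proposition~\ref{PPcount} this happens for at most $sc_3q^{1-1/(2r)}$ values
of $t$, while $Y(k)$ has at least $q+1-c_2$ elements. If $c$ is large enough in
terms of $a$, then $q\ge(2s)^c$ implies both that $q>c_1$ and that
\[
sc_3\,q^{1-1/(2r)}<q+1-c_2.
\]
So there is a $t\in Y(k)$ with $\Hom(B,P_t)=0$. The Jacobian of $C_t$ is
isogenous to $A^8\times P_t$, and $\Hom(B,A)=0$, so $C_t$ has the required
properties.
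\qed

\medskip\noindent
\textbf{Remark.}
Over the small fields that Theorem~\ref{TTfinite} leaves open, the only
difficulty is geometric connectedness. Let $k'/k$ be an extension of large prime
degree~$p$. No ratio of Frobenius eigenvalues of $A$ and $B$ is a $p$th root of
unity, so $A_{k'}$ and $B_{k'}$ have no common simple factor, and the theorem
gives a curve $C$ over~$k'$. Viewed over $k$, this is a smooth projective
connected curve whose Picard variety is the restriction of scalars
$\Res_{k'/k}J_C$. That variety has $A$ as a factor, and
$\Hom(B,\Res_{k'/k}J_C)=\Hom(B_{k'},J_C)=0$.

\begin{thebibliography}{99}

\bibitem{ADFIO}
V.~Alexeev, R.~Donagi, G.~Farkas, E.~Izadi, and A.~Ortega,
\emph{The uniformization of the moduli space of principally polarized abelian
$6$-folds}, J. Reine Angew. Math. \textbf{761} (2020), 163--217.

\bibitem{ACG}
E.~Arbarello, M.~Cornalba, and P.~A. Griffiths,
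\emph{Geometry of algebraic curves, Vol.~II}, Springer, Heidelberg, 2011.

\bibitem{Beauville}
A.~Beauville, \emph{Prym varieties and the Schottky problem},
Invent. Math. \textbf{41} (1977), 149--196.

\bibitem{BP}
I.~Biswas and K.~H. Paranjape,
\emph{The Hodge conjecture for general Prym varieties},
J. Algebraic Geom. \textbf{11} (2002), 33--39.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud,
\emph{N\'eron models}, Springer, Berlin, 1990.

\bibitem{CGT}
C.~Ciliberto, G.~van der Geer, and M.~Teixidor i Bigas,
\emph{On the number of parameters of curves whose Jacobians possess nontrivial
endomorphisms}, J. Algebraic Geom. \textbf{1} (1992), 215--229.

\bibitem{WeilI}
P.~Deligne, \emph{La conjecture de Weil. I},
Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{WeilII}
P.~Deligne, \emph{La conjecture de Weil. II},
Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{dGFS}
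O.~de Gaay Fortman and S.~Schreieder,
\emph{Abelian varieties with no power isogenous to a Jacobian},
Compos. Math. \textbf{161} (2025).

\bibitem{KR}
E.~Kani and M.~Rosen, \emph{Idempotent relations and factors of Jacobians},
Math. Ann. \textbf{284} (1989), 307--327.

\bibitem{KS}
N.~M. Katz and P.~Sarnak,
\emph{Random matrices, Frobenius eigenvalues, and monodromy},
Amer. Math. Soc., Providence, RI, 1999.

\bibitem{Qiu}
C.~Qiu, \emph{A note on Jacobians with prescribed factors},
arXiv:2606.04344 (2026).

\bibitem{Serre}
J.-P. Serre, \emph{Linear representations of finite groups},
Springer, New York, 1977.

\bibitem{Zarhin}
Yu.~G. Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over
number fields with prescribed places of bad reduction},
Invent. Math. \textbf{79} (1985), 309--321.

\end{thebibliography}

\end{document}
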